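\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A linear characterization of the Banach spaces which coarsely embed into $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\'ajek and Schlumprecht proved that a Banach space of large density which coarsely embeds into some $c_0(\Gamma)$ contains the spaces $\ell_\infty^n$ uniformly. We replace this conclusion by a linear condition which is necessary and sufficient, for all Banach spaces and all densities. For a weakly countably determined space it says that the space is the union of a family of separable subspaces satisfying $d(x,\bigcap Y_i)\le C\max d(x,Y_i)$. We also find the optimal distortion at density $\aleph_n$, $n\ge1$. It is $4n+3$ for weakly compactly generated spaces and $2n+3$ for spaces with a $1$-unconditional basis.
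\end{abstract}

\section{Introduction}\label{S:1}

By a theorem of Aharoni \cite{Ah}, $c_0$ contains a bi-Lipschitz copy of each separable Banach space. Kalton and Lancien \cite{KL} showed that the optimal distortion is $2$.

A nonseparable space need not embed into any $c_0(\Gamma)$, even coarsely or uniformly. H\'ajek and Schlumprecht \cite{HS} found a linear obstruction: an embeddable space of density at least $\beth_\omega$ contains the spaces $\ell_\infty^n$ uniformly. Together with Johanis \cite{HJS} they lowered the cardinal to its optimal value $\aleph_\omega$. This necessary condition is far from sufficient. Our aim is to strengthen it until it becomes a characterization.

Banach spaces are real and infinite dimensional, and we work in ZFC. Let $C\ge1$. A family $\cR$ of closed subspaces of $X$ is \emph{$C$-regular} if
\[
d(x,Y_1\cap\dots\cap Y_k)\le C\max_{i\le k}d(x,Y_i)
\]
for all $x\in X$, $k\in\N$ and $Y_1,\dots,Y_k\in\cR$. Thus the natural operators from $X/\bigcap Y_i$ into the $\ell_\infty$-sum of the spaces $X/Y_i$ are uniformly bounded below. This is a uniform version of the linear regularity of \cite{BB}.

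We also need a finite dimensional variant. A \emph{$C$-envelope} on $X$ consists of a dense subspace $V$ and a map which assigns to each finite dimensional subspace $E\subset V$ a finite dimensional subspace $\widehat E\subset X$, so that
\[
d(x,\widehat E_1\cap\dots\cap\widehat E_k)\le C\max_{i\le k}d(x,E_i)
\]
for all $x\in X$, $k\in\N$ and $E_1,\dots,E_k$. Let $\theta(X)$ be the infimum of those $C\ge1$ for which $X$ has a $C$-envelope. Let $c(X)$ be the infimum of the distortions of bi-Lipschitz embeddings of $X$ into spaces $c_0(\Gamma)$. As usual, $\inf\emptyset=\infty$.

\begin{thmA}
Consider the following properties of a Banach space $X$.
\begin{enumerate}
\item[(i)] $X$ embeds coarsely (or uniformly) into some $c_0(\Gamma)$.
\item[(ii)] $X$ has a $C$-envelope for some $C$.
\item[(iii)] $X$ is the union of a $C$-regular family of separable subspaces, for some $C$.
\end{enumerate}
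For every $X$ we have {\rm(i)}$\iff${\rm(ii)}$\implies${\rm(iii)}, and
\[
\tfrac12\theta(X)\le c(X)\le 2\theta(X)+1.
\]
If $X$ is weakly countably determined, or has a norming Markushevich basis, then all three properties are equivalent.
\end{thmA}

The last assertion covers reflexive spaces, subspaces of weakly compactly generated (WCG) spaces, and spaces with an unconditional basis. It fails for weakly Lindel\"of determined spaces (Proposition \ref{P:ex}).

Property (iii) already forces a space of density at least $\aleph_\omega$ to contain the $\ell_\infty^n$ uniformly. In fact, the theorems of \cite{HS,HJS} quoted above remain true when $c_0(\Gamma)$ is replaced by any space with property (iii) (Proposition \ref{P:old}). As an application of Theorem A we determine all Eberlein compacta $K$ for which $C(K)$ embeds (Corollary \ref{C:Eb}). Examples for which it does not were given in \cite{PHK,HS}.

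Our second result is a quantitative form of the obstruction, together with the optimal upper bounds.

\begin{thmB}
Let $n\ge1$ and let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] If $\dens X\ge\aleph_n$ and $D>c(X)$, there are $u_1,\dots,u_{n+2}\in X$ of norm at least $1$ with $\|\sum\pm u_i\|\le D$ for all choices of signs.
\item[(b)] If $\dens X\le\aleph_n$, and $X$ is WCG or has a $1$-norming Markushevich basis, then $c(X)\le4n+3$. Equality holds for some WCG space of density $\aleph_n$.
\item[(c)] If $\dens X\le\aleph_n$ and $X$ has a $1$-unconditional basis, then $c(X)\le2n+3$. Equality holds for $\ell_1(\omega_n)$. More generally, for $1\le p<\infty$,
\[
(2n+3)^{1/p}\le c(\ell_p(\omega_n))\le2(n+1)^{1/p}+1.
\]
\end{enumerate}
\end{thmB}

Pelant \cite{Pe} and Swift \cite{Sw} characterized embeddability in metric terms, by point finite covers, and their criteria are our starting point. Pelant and R\"odl \cite{PR} showed that $\ell_p(\omega_\omega)$ does not embed, while Avart, Komj\'ath and R\"odl \cite{AKR} showed that each $\ell_1(\omega_n)$ does. In \cite{HJS} the latter result was transferred, by uniform homeomorphisms of balls, to the spaces $L_p(\mu)$ and to lattices of nontrivial cotype with a weak unit or an unconditional basis. The argument of \cite{HJS} also yields (a) with fewer vectors and a worse constant.

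Section \ref{S:2} puts the criteria of Pelant and Swift into the form we need. Section \ref{S:3} contains the combinatorics. Theorems A and B are proved in Sections \ref{S:4} and \ref{S:5}, and Section \ref{S:6} gives examples and problems. For background we refer to \cite{Je} and \cite{HMVZ}.

\section{A quantitative form of Pelant's and Swift's criteria}\label{S:2}

For a map $f:X\to Y$ put
\begin{align*}
w_f(t)&=\sup\{\|f(x)-f(y)\|:\|x-y\|\le t\},\\
\rho_f(t)&=\inf\{\|f(x)-f(y)\|:\|x-y\|\ge t\}.
\end{align*}
The map is a \emph{coarse embedding} if $w_f$ is finite and $\lim_{t\to\infty}\rho_f(t)=\infty$. It is a \emph{uniform embedding} if $\lim_{t\to0}w_f(t)=0$ and $\rho_f(t)>0$ for $t>0$. In either case, given $M>0$, we can replace $f(x)$ by $f(sx)$ for a suitable $s>0$ and find $r,t>0$ with
\begin{equation}\label{E:rt}
\begin{aligned}
\|x-y\|\le1&\implies\|f(x)-f(y)\|\le r,\\
\|f(x)-f(y)\|\le Mr&\implies\|x-y\|\le t.
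\end{aligned}
\end{equation}
An embedding of distortion at most $D$ will be normalized so that $\|x-y\|\le\|f(x)-f(y)\|\le D\|x-y\|$. Then \eqref{E:rt} holds with $r=D$ and $t=MD$.

We write $B(x,r)$ for closed balls. A \emph{unit ball} is any ball $B(x,1)$.

\begin{defin}
A \emph{$C$-rounding} of $X$ is a map $v:X\to X$ which takes finitely many values on every unit ball and satisfies $\|v(x)-x\|\le C$ for all $x$.
\end{defin}

The next proposition is essentially contained in \cite{Pe,Sw}. We prove it because the constants matter.

\begin{prop}\label{P:round}
{\rm(a)} If $X$ embeds coarsely or uniformly into $c_0(\Gamma)$, then $X$ has a $C$-rounding for some $C$. Every $C>2c(X)$ will do.

{\rm(b)} If $X$ has a $C$-rounding, $C\ge1$, then $c(X)\le2C+1$.
\end{prop}

\begin{proof}
(a) Let $M>2$, assume \eqref{E:rt}, and define $\vp>0$ by $2(r+\vp)=Mr$. For $\xi\in c_0(\Gamma)$ let $h(\xi)(\gamma)=0$ if $|\xi(\gamma)|\le r+\vp$, and $h(\xi)(\gamma)=\vp\lfloor\xi(\gamma)/\vp\rfloor$ otherwise. Then $\|h(\xi)-\xi\|\le r+\vp$. For $\xi\in B(\eta,r)$ the vector $h(\xi)$ is supported by the finite set $\{\gamma:|\eta(\gamma)|>\vp\}$, so $h$ takes finitely many values on this ball. Hence $h\circ f$ takes finitely many values on unit balls, and its fibres have diameter at most $t$. Mapping each fibre to one of its points gives a $t$-rounding.

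(b) Fix $a>1$. For $t\in\{a^j:j\in\mathbb Z\}$ and $z\in X$ let
\[
U_{t,z}=\{x:\|x\|\ge3t/2,\ v(x/t)=z\},\qquad f_{t,z}(x)=\big(t-d(x,U_{t,z})\big)_+,
\]
omitting the empty sets. These functions are $1$-Lipschitz and $0\le f_{t,z}\le t$. If $f_{t,z}(x)>0$, then $t<2\|x\|$ and $z\in v(B(x/t,1))$. So $f=(f_{t,z})$ is a $1$-Lipschitz map into some $c_0(\Gamma)$.

Let $x\ne y$ and $\|x\|\ge\|y\|$. Choose $t$ with $(2C+1)t\le\|x-y\|<a(2C+1)t$, and let $z=v(x/t)$. Then $x\in U_{t,z}$, and this set has diameter at most $2Ct$. Therefore $f_{t,z}(x)=t$ and $f_{t,z}(y)=0$. The distortion of $f$ is thus at most $a(2C+1)$.
\end{proof}

\begin{lem}\label{L:q}
For every $\vp>0$ there is a map $q:X\to X$, with $\|q(x)-x\|\le\vp$ for all $x$, which sends compact sets to finite sets and separable sets to countable sets.
\end{lem}

\begin{proof}
By paracompactness, $X$ has a locally finite cover by nonempty open sets of diameter at most $\vp$. Select a point in each of them, and let $q(x)$ be the point selected in some member containing $x$. Every point has a neighbourhood on which $q$ takes finitely many values.
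\end{proof}

\section{Two combinatorial arguments}\label{S:3}

A \emph{set mapping} on $\Lambda$ assigns to each finite $A\subset\Lambda$ a countable set $\Psi(A)\subset\Lambda$. A set $S$ is \emph{closed} if $\Psi(A)\subset S$ for all finite $A\subset S$. Intersections of closed sets are closed. The smallest closed set $\cl(A)$ containing $A$ is countable whenever $A$ is. A finite set $A$ is \emph{free} if $\gamma\notin\cl(A\setminus\{\gamma\})$ for all $\gamma\in A$. Enlarging $\Psi$ creates no new closed sets and no new free sets. We use Kuratowski's free set theorem in the following form.

\begin{thm}[\cite{Ku}, see also \cite{EHMR}]\label{T:Ku}
Let $n\ge0$. There is a set mapping on $\Lambda$ without free sets of size $n+1$ if and only if $|\Lambda|\le\aleph_n$.
\end{thm}

\begin{lem}\label{L:breadth}
Suppose that $A\subset\Lambda$ has no free subset of size $n+1$, and let $S_1,\dots,S_k$ be closed. Then $A\cap\bigcap_{i\le k}S_i=A\cap\bigcap_{i\in I}S_i$ for some $I$ with $|I|\le n$.
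\end{lem}

\begin{proof}
Take a minimal $I$ for which equality holds, the empty intersection being $\Lambda$. For each $i\in I$ there is $\gamma_i\in A\setminus S_i$ which lies in $S_j$ for all $j\in I\setminus\{i\}$. These points are distinct and form a free set.
\end{proof}

Given a set mapping, we write $\cl(R)$, for each finite $R$, as an increasing union of finite sets $\cl_l(R)$, $l\in\N$. For finite $A$ we fix $l(A)\in\N$ with
\begin{equation}\label{E:l}
A\cap\cl(R)\subset\cl_{l(A)}(R)\quad\text{for all }R\subset A.
\end{equation}

\begin{lem}\label{L:Helly}
If $|\Lambda|\le\aleph_n$, one can assign to each finite $B\subset\Lambda$ a finite set $\Phi(B)\subset\Lambda$ so that, among any finite sets $B_1,\dots,B_k$, there are at most $n+1$ whose intersection is contained in $\bigcap_{i\le k}\Phi(B_i)$.
\end{lem}

\begin{proof}
Take the set mapping of Theorem \ref{T:Ku} and let $\Phi(B)=\bigcup_{R\subset B}\cl_{l(B)}(R)$. We may assume that $l(B_1)\le l(B_i)$ for all $i$. Put $S_i=\cl(B_1\cap B_i)$. By \eqref{E:l},
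\[
B_1\cap B_i\subset B_1\cap S_i\subset\Phi(B_i).
\]
If $I$ is given by Lemma \ref{L:breadth} for $A=B_1$, then $B_1\cap\bigcap_{i\in I}B_i\subset\bigcap_{i\le k}\Phi(B_i)$.
\end{proof}

The second argument gives the lower bounds. Let $H$ be a family of $(n+1)$-element sets. A \emph{line} is a subfamily $\{A\in H:F\subset A\}$, where $|F|=n$. Two sets are \emph{far apart} if no member of $H$ meets both. In particular, members of $H$ which are far apart are disjoint. The colouring theorems of \cite{PR} and \cite[Theorem B]{HS} produce disjoint sets of the same colour. We need sets which are far apart, and we need room for countably many further choices.

\begin{thm}\label{T:H}
For every $n\ge1$ there are a family $H_n$ of $(n+1)$-element subsets of $\omega_n$ and a $\sigma$-ideal of subfamilies of $H_n$, called small (the others being large), with the following properties.
\begin{enumerate}
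\item[(H1)] If $|T|<\aleph_n$, the members of $H_n$ which meet $T$ form a small family.
\item[(H2)] A map on $H_n$ which takes finitely many values on each line is constant on a large family.
\item[(H3)] If $\cA$ and $\cB$ are large, there is $A\in\cA$ such that the members of $\cB$ which are far apart from $A$ form a large family.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H_0$ consist of the singletons of $\omega_0$, and call its finite subfamilies small. This is only an ideal, but (H1) and (H2) hold.

Suppose that $H_n$ is defined, $n\ge0$. Let $S$ be the stationary set of all $\gamma<\omega_{n+1}$ of cofinality $\omega_n$. For $\gamma\in S$ fix a strictly increasing cofinal map $L_\gamma:\omega_n\to\gamma$. Put
\[
A^\gamma=\{\gamma\}\cup\{(\alpha,L_\gamma(\alpha)):\alpha\in A\},\qquad
H_{n+1}=\{A^\gamma:A\in H_n,\ \gamma\in S\}.
\]
The underlying set is the disjoint union of $S$ and $\omega_n\times\omega_{n+1}$. At the end of the step we identify it with $\omega_{n+1}$ by a bijection. The \emph{sections} of $\cA\subset H_{n+1}$ are the families $\cA_\gamma=\{A:A^\gamma\in\cA\}$. If $n=0$, we call $\cA$ small when some countable set meets all its members. If $n\ge1$, we call $\cA$ small when at most $\aleph_n$ of its sections are large. In both cases we obtain a $\sigma$-ideal.

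\emph{Property} (H1). Let $|T|\le\aleph_n$, and let $\delta<\omega_{n+1}$ bound all ordinals occurring in $T$. For $\gamma>\delta$, fewer than $\aleph_n$ ordinals $\alpha$ satisfy $L_\gamma(\alpha)\le\delta$. So $\{A:A^\gamma\cap T\ne\emptyset\}$ is small in $H_n$. This proves (H1) for $H_{n+1}$ if $n\ge1$, and for $H_1$ it holds by definition. The same observation shows that, also when $n=0$, a family with $\aleph_{n+1}$ large sections is large.

\emph{Property} (H2). Let $\sigma$ take finitely many values on each line of $H_{n+1}$. For each $\gamma$ the map $A\mapsto\sigma(A^\gamma)$ has the same property on $H_n$, so it has a constant value $\chi_\gamma$ on a large family. Pick $A$ in that family and let $F_\gamma=A^\gamma\setminus\{\gamma\}$. This is a finite subset of $\omega_n\times\gamma$. By the pressing down lemma, $F_\gamma$ is the same set for $\aleph_{n+1}$ ordinals $\gamma$. The corresponding values $\chi_\gamma$ are taken on a single line, so $\aleph_{n+1}$ of them coincide. Their common value is taken on a large family.

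\emph{Property} (H3) \emph{for $H_1$}. Members $\{\alpha\}^\gamma$ and $\{\beta\}^\delta$ are far apart provided that
\[
L_\gamma(\alpha)\ne L_\delta(\alpha)\quad\text{and}\quad L_\gamma(\beta)\ne L_\delta(\beta).
\]
Indeed, they are then disjoint, and neither $\{\gamma,(\beta,L_\delta(\beta))\}$ nor $\{\delta,(\alpha,L_\gamma(\alpha))\}$ belongs to $H_1$. A large family $\cA$ has uncountably many pairwise disjoint members. Hence it has two members $\{\alpha\}^{\gamma_1}$ and $\{\alpha\}^{\gamma_2}$, with the same $\alpha$, such that $L_{\gamma_1}(\alpha)\ne L_{\gamma_2}(\alpha)$. Discard from $\cB$ the small family of sets meeting the graph of $L_{\gamma_1}$ or of $L_{\gamma_2}$. Every remaining set is far apart from one of our two members, so one of the two is as required.

\emph{Property} (H3) \emph{for $H_{n+1}$, $n\ge1$}. Fix $\gamma$ with $\cA_\gamma$ large, and let $\delta>\gamma$ be such that $\cB_\delta$ is large. The set $T=\{\alpha:L_\gamma(\alpha)=L_\delta(\alpha)\}$ has size less than $\aleph_n$. By (H1) and (H3) for $H_n$, there is $A\in\cA_\gamma$ disjoint from $T$ such that a large family of sets $B\in\cB_\delta$ are disjoint from $T$ and far apart from $A$.

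For these $B$, the sets $A^\gamma$ and $B^\delta$ are far apart. Indeed, suppose that $G^\eta$ meets both. If $\eta=\gamma$, then $B$ meets $T$. If $\eta=\delta$, then $A$ meets $T$. Otherwise $G$ meets both $A$ and $B$. All three cases are impossible. Finally, since $|H_n|\le\aleph_n$, the same $A$ serves for $\aleph_{n+1}$ values of $\delta$, and then $A^\gamma$ is as required.
\end{proof}

\section{Proof of Theorem A}\label{S:4}

\subsection*{Arbitrary Banach spaces}

By Proposition \ref{P:round}, the equivalence of (i) and (ii) and the estimates for $c(X)$ follow from the next statement.

\begin{prop}\label{P:env}
Let $C'>C\ge1$. If $X$ has a $C$-envelope, it has a $C'$-rounding. If $X$ has a $C$-rounding, it has a $C'$-envelope.
\end{prop}

A rounding acts at one scale, whereas a single finite dimensional space $\widehat E$ must serve at all scales. We first show that every Banach space satisfies the required inequality with a constant depending on the smallest of the dimensions involved. One application of the rounding will then remove this dependence.

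By Riesz's lemma and transfinite recursion, choose unit vectors $(e_\gamma)_{\gamma<\mu}$ with dense span $V$ such that
\[
d(e_\gamma,X_\gamma)\ge\tfrac12,\quad\text{where }X_\gamma=\overline{\spn}\{e_\beta:\beta<\gamma\}.
\]
For finite $B\subset\mu$ let $E_B=\spn\{e_\gamma:\gamma\in B\}$ and
\[
J(B)=\{\gamma<\mu: d(z,X_\gamma)>2d(z,X_{\gamma+1})\text{ for some }z\in E_B\}.
\]
Clearly $B\subset J(B)$.

\begin{lem}
The set $J(B)$ is finite.
\end{lem}

\begin{proof}
Otherwise it contains a sequence $\gamma_1<\gamma_2<\cdots$, with supremum $\delta$. For large $j$ we have $B\cap\delta\subset\gamma_j$, so the vector witnessing $\gamma_j\in J(B)$ can be taken in the unit sphere of $E_{B\setminus\delta}$. On this compact set the functions $d(\cdot,X_{\gamma_j})$ decrease to the strictly positive continuous function $d(\cdot,X_\delta)$. By Dini's theorem, for large $j$ we have
$d(\cdot,X_{\gamma_j})\le2d(\cdot,X_\delta)\le2d(\cdot,X_{\gamma_j+1})$
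on the whole sphere. This is a contradiction.
\end{proof}

Let $B^*=J^{|B|}(B)$, where $J^j$ denotes the $j$-th iterate of $J$.

\begin{lem}\label{L:rough}
Let $t>0$, suppose that $d(x,E_{B_i})\le t$ for $i\le k$, and let $m=\min_i|B_i|$. Then there is $u\in\bigcap_iE_{B_i^*}$ with $\|x-u\|\le2\cdot9^mt$.
\end{lem}

\begin{proof}
Choose $y=\sum_{j=1}^ma_je_{\gamma_j}$ with $\gamma_1>\dots>\gamma_m$ and $\|x-y\|\le t$. Put $y_j=\sum_{l>j}a_le_{\gamma_l}$ and $t_j=2\cdot9^jt$. Call $j\ge1$ \emph{big} if $|a_j|>8t_{j-1}$. Fix $i$. We show by induction on $j$ that
\[
d(y_j,E_{J^j(B_i)})\le t_j,\qquad\text{and}\qquad\gamma_j\in J^j(B_i)\text{ if $j$ is big}.
\]
The case $j=0$ is clear. Let $z\in E_{J^{j-1}(B_i)}$ satisfy $\|y_{j-1}-z\|\le t_{j-1}$. If $j$ is not big, then $\|y_j-z\|\le9t_{j-1}=t_j$. If $j$ is big, then
\[
d(z,X_{\gamma_j+1})\le t_{j-1},\qquad d(z,X_{\gamma_j})\ge\tfrac12|a_j|-t_{j-1}>3t_{j-1}.
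\]
So $\gamma_j\in J^j(B_i)$, and $z-a_je_{\gamma_j}\in E_{J^j(B_i)}$ is within $t_{j-1}$ of $y_j$.

Let $u$ be the sum of the terms $a_je_{\gamma_j}$ with $j$ big. It lies in every $E_{B_i^*}$, and $\|x-u\|\le t+8\sum_{j=1}^mt_{j-1}\le2\cdot9^mt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:env}]
Let $v$ be a $C$-rounding and put $b=C/C'<1$. For finite $B$ the set
\[
W_B=\{w\in X:\|w\|\le2\cdot9^{|B|},\ d(w,E_{B^*})\le b\}
\]
lies within distance $b$ of a compact set. It is therefore covered by finitely many unit balls, and $v(W_B)$ is finite. Given a finite dimensional $E\subset V$, take the smallest $B$ with $E\subset E_B$ and define
\[
\widehat E=E_{B^*}+\spn v(W_B).
\]
Let $B_1,\dots,B_k$ correspond to $E_1,\dots,E_k$, and let $t>\max_id(x,E_i)$. With $u$ from Lemma \ref{L:rough}, the vector $w=b(x-u)/t$ belongs to every $W_{B_i}$. Hence $u+(t/b)v(w)$ belongs to every $\widehat E_i$. Its distance from $x$ is $(t/b)\|w-v(w)\|\le C't$. So we have a $C'$-envelope.

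Conversely, take any $C$-envelope, with dense subspace $V$, and let $\vp>0$. For $x\in X$ intersect all the spaces $\widehat E$ with $d(x,E)\le1+\vp$. As they are finite dimensional, finitely many of them have the same intersection. So it contains a point $p(x)$ with $\|x-p(x)\|\le C(1+\vp)$. Given $z\in X$, choose $E\subset V$ with $d(z,E)\le\vp$. Then $p(B(z,1))$ is a bounded subset of $\widehat E$. With $q$ from Lemma \ref{L:q}, the map $q\circ p$ is thus a $(C(1+\vp)+\vp)$-rounding.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\implies${\rm(iii)}]
Given a $C$-envelope, let $\cR$ consist of the separable closed subspaces $Y$ in which $\{y\in V\cap Y:\widehat{\R y}\subset Y\}$ is dense. The envelope inequality, applied to the spaces $\R y$, shows that $\cR$ is $C$-regular. Let $x\in X$ and $Y_0=\R x$. Given $Y_j$, choose a countable set $N_j\subset V$ whose closure contains $Y_j$, and let $Y_{j+1}$ be the closed span of $N_j$ and the spaces $\widehat{\R y}$, $y\in N_j$. Then $x\in\overline{\bigcup_jY_j}\in\cR$.
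\end{proof}

\subsection*{From separable subspaces to embeddings}

\begin{defin}
Let $(e_\gamma)_{\gamma\in\Lambda}$ be linearly independent with dense span, and let $Z\subset B_{X^*}$ satisfy $\|x\|=\sup_{\phi\in Z}|\phi(x)|$ for all $x$. We speak of a \emph{null system} if $(\phi(e_\gamma))_\gamma\in c_0(\Lambda)$ for all $\phi\in Z$. We speak of a \emph{$\sigma$-null system} if there are sets $\Lambda_\nu\subset\Lambda$, $\nu\in\N$, such that for all $\phi\in Z$, $\delta>0$ and $\gamma\in\Lambda$ there is $\nu$ for which $\gamma\in\Lambda_\nu$ and $\{\beta\in\Lambda_\nu:|\phi(e_\beta)|>\delta\}$ is finite.
\end{defin}

Null systems are $\sigma$-null. Every WCG space has a null system with $Z=B_{X^*}$ \cite{AL}, and every weakly countably determined space has a $\sigma$-null system with $Z=B_{X^*}$ \cite{FGMZ}; see also \cite[Chapter 6]{HMVZ}. (Linear independence is arranged by passing to a subfamily.) A $1$-norming Markushevich basis is a null system, with $Z$ the unit ball of the span of the coordinate functionals. A norming basis becomes $1$-norming after an equivalent renorming, which affects none of (i)--(iii).

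Fix a $\sigma$-null system. Let $Q$ be its rational span, and let $P_S$, $S\subset\Lambda$, be the coordinate projections on its span. The following lemma is standard.

\begin{lem}\label{L:proj}
There is a set mapping on $\Lambda$ such that $\|P_S\|\le1$ for all closed $S$.
\end{lem}

\begin{proof}
For $\phi\in Z$ and $\delta>0$, the set $\{\gamma:|\phi(e_\gamma)|>\delta\}$ is covered by countably many finite sets. So the support $\{\gamma:\phi(e_\gamma)\ne0\}$ of $\phi$ is countable. For finite $A$ choose a countable $Z_A\subset Z$ which $1$-norms $\spn\{e_\gamma:\gamma\in A\}$, and let $\Psi(A)$ be the union of the supports of its members. If $S$ is closed and $A=\supp P_Sy$, then $\phi(P_Sy)=\phi(y)$ for $\phi\in Z_A$. Hence $\|P_Sy\|\le\|y\|$.
\end{proof}

We extend these projections to $X$ by continuity.

\begin{prop}\label{P:main}
Fix a set mapping as in Lemma \ref{L:proj}, and let $\vp>0$. Put $r=2+\vp$ if the system is null, and $r=4+4\vp$ otherwise. There is a map $v:X\to X$, taking finitely many values on each unit ball, with the following property. For every $x$ there are $y\in Q\cap B(x,1+\vp)$ and closed sets $S_1,\dots,S_k$ such that $v(x)=P_{S_1\cap\dots\cap S_k}y$ and each $S=S_i$ satisfies
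\begin{equation}\label{E:adm}
\|x-P_{T\cap S}y\|\le\|x-P_Ty\|+r\quad\text{for all closed }T.
\end{equation}
\end{prop}

\begin{proof}
Order $\Lambda$ linearly. Write $y\in Q$ as $\sum_{i=1}^ma_ie_{\gamma_i}$, with $\gamma_1<\dots<\gamma_m$ and $a_i\ne0$. For $I\subset\{1,\dots,m\}$ put $y^I=\sum_{i\in I}a_ie_{\gamma_i}$. The \emph{type} of $y$ consists of $(a_1,\dots,a_m)$ and the number $l(\supp y)$ from \eqref{E:l}.

If the system is not null, we record more. For each $I$ choose $\phi_{y,I}\in Z$ with $|\phi_{y,I}(y^I)|\ge\|y^I\|-\vp$. For each $i\le m$ choose $\nu=\nu(I,i)$ such that $\gamma_i\in\Lambda_\nu$ and $|a_i\phi_{y,I}(e_\beta)|\le\vp/m$ for all but finitely many $\beta\in\Lambda_\nu$. The numbers $\nu(I,i)$ are made part of the type.

There are countably many types, and we number them by positive integers. For $x\in X$ choose $y=y(x)\in Q\cap B(x,1+\vp)$ of least type. (A similar device, going back to M.~E.~Rudin, is used in \cite{AKR,HJS} to combine countably many covers.) Call a closed set $S$ \emph{admissible for $x$} if it satisfies \eqref{E:adm}. For instance, $\Lambda$ is admissible. Let $S(x)$ be the intersection of all admissible sets, and put $v(x)=P_{S(x)}y(x)$. Since $y(x)$ has finite support, finitely many admissible sets give the same vector.

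Suppose that $v$ takes distinct values at points $x_1,x_2,\ldots\in B(z,1)$, and let $y_j=y(x_j)$. A fixed element of $Q\cap B(z,\vp)$ is a candidate for every $y_j$, so only finitely many types occur. By the $\Delta$-system lemma we may pass to a subsequence such that the $y_j$ have the same type, any two of their supports intersect in the same set $R$, and $R$ occupies the same set of positions $I_0\subset\{1,\dots,m\}$ in each support. Then $u^I=y_j^{I\cap I_0}$ does not depend on $j$.

Let $S=\cl(R)$. By \eqref{E:l}, all the sets $S\cap\supp y_j$ lie in one finite set. Hence $S\cap\supp y_j=R$ for large $j$. We claim that $S$ is admissible for infinitely many $x_j$. For large such $j$ the vector $v(x_j)$ is then one of the finitely many vectors $u^I$, which is the desired contradiction.

Assume first that the system is null. Pass to a subsequence such that $d_I=\lim_j\|x_j-y_j^I\|$ exists for every $I$. Since $\phi(y_j^I)\to\phi(u^I)$ for all $\phi\in Z$, we have $\|z-u^I\|\le d_I+1$. For large $j$ and all $I$ it follows that
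\[
\|x_j-u^I\|\le d_I+2\le\|x_j-y_j^I\|+r.
\]
This gives \eqref{E:adm}, because $P_Ty_j=y_j^I$ implies $P_{T\cap S}y_j=u^I$.

In the other case let $I$ be the complement of $I_0$, and fix a large $j$. For $i\in I$, the $i$-th points of the supports of $y_1,y_2,\dots$ are distinct elements of $\Lambda_{\nu(I,i)}$. So $|\phi_{y_j,I}(y_h^I)|\le\vp$ for large $h$, and
\[
\|y_j-P_Sy_j\|=\|y_j^I\|\le\|y_j^I-y_h^I\|+2\vp=\|y_j-y_h\|+2\vp\le4+4\vp.
\]
As $\|P_T\|\le1$, this again gives \eqref{E:adm}.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Suppose that $X$ has a $\sigma$-null system and is the union of a $C$-regular family $\cR$ of separable subspaces. For $y\in Q$ choose $Y_y\in\cR$ containing $y$. Only countably many $y\in Q$ have a given support. So we can enlarge the set mapping of Lemma \ref{L:proj} to ensure that
\[
Y_y\subset\overline{\spn}\{e_\gamma:\gamma\in\Psi(\supp y)\}\quad\text{for all }y\in Q.
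\]
Apply Proposition \ref{P:main} with $\vp=1$, and let $x,y,S_1,\dots,S_k$ be as stated there. By \eqref{E:adm} with $T=\Lambda$, the vectors $z_i=P_{S_i}y\in Q$ satisfy $\|x-z_i\|\le10$. Regularity gives $p\in\bigcap_iY_{z_i}$ with $\|x-p\|\le10C+1$. Every $P_{S_i}$ fixes $p$, and therefore
\[
\|x-v(x)\|\le\|x-p\|+\|P_{S_1}\cdots P_{S_k}(p-y)\|\le20C+4.
\]
Thus $v$ is a rounding, and Proposition \ref{P:round} gives (i).
\end{proof}

\subsection*{Two consequences}

We first recover the theorems of \cite{HS,HJS}, for a wider class of targets. The colouring by signed sums is taken from \cite{HS}.

\begin{prop}\label{P:old}
Suppose that $\dens X\ge\aleph_\omega$, and that $X$ embeds coarsely or uniformly into a Banach space $Y$ with property {\rm(iii)}. Then $X$ contains the spaces $\ell_\infty^n$ uniformly.
\end{prop}

\begin{proof}
Let $\cR$ be a $C$-regular family witnessing (iii). Let $f:X\to Y$ satisfy \eqref{E:rt} with $M=2(C+2)$, and let $q:Y\to Y$ be given by Lemma \ref{L:q} with $\vp=r$. For $x\in X$ choose $Y_x\in\cR$ containing $f(x)$. Fix $n\ge2$ and a $\frac12$-separated family $(e_\gamma)_{\gamma<\omega_n}$ of unit vectors in $X$. For $A=\{\gamma_1<\dots<\gamma_m\}$ and $s\in\{-1,1\}^m$ put $x_A^s=\sum s_ie_{\gamma_i}$.

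For $|B|=n-1$ the set $N(B)=\bigcup_sq(Y_{x_B^s})$ is countable. For $|A|=n$ and each $s$, regularity gives a point
\[
\sigma_s(A)\in\bigcap_{\gamma\in A}N(A\setminus\{\gamma\})\quad\text{with}\quad\|f(x_A^s)-\sigma_s(A)\|\le(C+2)r.
\]
Select one set in each fibre of $\sigma=(\sigma_s)_s$, and let $A'$ be the set selected in the fibre of $A$. Then $\|x_A^s-x_{A'}^s\|\le t$ for all $s$.

For fixed $B$ of size $n-1$, only countably many sets $A'$ arise from sets $A\supset B$. Let $X_B$ be the span of the $e_\beta$ with $\beta$ in $B$ or in one of these sets. It is separable, so $\Psi(B)=\{\gamma:d(e_\gamma,X_B)<\frac15\}$ is countable. Let $\Psi$ be empty on sets of other sizes. By Theorem \ref{T:Ku} there is a free set $A=\{\gamma_1<\dots<\gamma_n\}$. Writing $A'=\{\gamma_1'<\dots<\gamma_n'\}$, we obtain from freeness and convexity that
\[
\tfrac15\max|a_i|\le\Big\|\sum_{i=1}^na_i(e_{\gamma_i}-e_{\gamma_i'})\Big\|\le t\max|a_i|.\qedhere
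\]
\end{proof}

\begin{cor}\label{C:Eb}
Let $K$ be an infinite weakly compact subset of $c_0(\Lambda)$. Then $C(K)$ embeds coarsely (or uniformly) into some $c_0(\Gamma)$ if and only if there are $m\in\N$ and a set mapping on $\Lambda$ such that no point of $K$ has a free set of size $m+1$ in its support.
\end{cor}

\begin{proof}
The space $C(K)$ is WCG \cite{AL}, so we may use (iii). For finite $A$ choose a countable subset of $K$ whose restrictions to $A$ are dense among the restrictions of all points of $K$. We only consider set mappings for which $\Psi(A)$ contains the supports of these points, as can be arranged by enlarging $\Psi$. If $S$ is closed and $p\in K$, then $p1_S$ is in the pointwise closure of $K$, hence in $K$. The functions depending only on the coordinates in $S$ form a subspace $Y_S$. For countable closed $S$ these subspaces are separable, and by the Stone--Weierstrass theorem they cover $C(K)$.

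Suppose that the condition holds. Let $S_1,\dots,S_k$ be countable closed sets with intersection $S$. By Lemma \ref{L:breadth}, $p1_S$ is obtained from $p\in K$ by at most $m$ multiplications by functions $1_{S_i}$. Each of them changes the value of $f\in C(K)$ by at most $2d(f,Y_{S_i})$. So the function $p\mapsto f(p1_S)$, which lies in $\bigcap_iY_{S_i}$, is within $2m\max_id(f,Y_{S_i})$ of $f$. This proves (iii).

Conversely, let a $C$-regular family $\cR$ witness (iii). For finite $A$ and $j\in\N$ put $f_{A,j}(p)=\sum_{\gamma\in A}\min(1,j|p(\gamma)|)$, and choose $Y_{A,j}\in\cR$ containing $f_{A,j}$. Take $\Psi$ so large that all functions in $\bigcup_jY_{A,j}$ depend only on the coordinates in $\Psi(A)$. Let $A\subset\supp p$ be nonempty and free, and put $S=\bigcap_{\gamma\in A}\cl(A\setminus\{\gamma\})$. For large $j$ we have $f_{A,j}(p)=|A|$ and $f_{A,j}(p1_S)=0$. On the other hand, every $g\in\bigcap_{\gamma\in A}Y_{A\setminus\{\gamma\},j}$ satisfies $g(p)=g(p1_S)$. Since $d(f_{A,j},Y_{A\setminus\{\gamma\},j})\le1$, regularity gives $|A|\le2C$.
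\end{proof}

\section{Proof of Theorem B}\label{S:5}

\begin{proof}[Proof of the upper bounds]
(b) Take a null system. Passing to a subfamily with dense span, we may assume that $|\Lambda|\le\aleph_n$. By Theorem \ref{T:Ku} we can enlarge the set mapping of Lemma \ref{L:proj} so that it has no free set of size $n+1$. Let $v$ be given by Proposition \ref{P:main}. By Lemma \ref{L:breadth}, at most $n$ of the sets $S_i$ are needed to form $v(x)$. Applying \eqref{E:adm} once for each of them, starting from $T=\Lambda$, we get
\[
\|x-v(x)\|\le1+\vp+n(2+\vp).
\]
Proposition \ref{P:round} now gives $c(X)\le2(2n+1)+1$.

(c) Let $V$ be the span of the basis, and take $\Phi$ from Lemma \ref{L:Helly}. For a finite dimensional $E\subset V$, let $B$ be the union of the supports of its elements and put $\widehat E=P_{\Phi(B)}X$. By unconditionality, $\|x-P_Bx\|\le d(x,E)$. Given $E_1,\dots,E_k$, with corresponding sets $B_i$, Lemma \ref{L:Helly} yields a set $I$ with $|I|\le n+1$ such that
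\[
d\Big(x,\bigcap_{i\le k}\widehat E_i\Big)\le\Big\|x-\prod_{i\in I}P_{B_i}x\Big\|\le\sum_{i\in I}\|x-P_{B_i}x\|.
\]
Hence $\theta(X)\le n+1$. In $\ell_p(\omega_n)$ the last sum can be replaced by the $\ell_p$-sum, so $\theta(\ell_p(\omega_n))\le(n+1)^{1/p}$. Now apply Theorem A.
\end{proof}

All the lower bounds come from one lemma. The additional vector $u$ plays the same role as in the separable lower bounds of \cite{Ah,Pe,KL}.

\begin{lem}\label{L:low}
Let $n\ge1$, $D>c(X)$ and $\|u\|\le1$. Let vectors $x_A^s\in X$ be given for $A\in H_n$ and $s$ in a finite set. Suppose that, for every line, the vectors $x_A^s$ with $A$ in that line are covered by finitely many unit balls. Then there are $A,B\in H_n$, far apart, such that
\[
\|u+x_A^s-x_B^s\|\le D\quad\text{for all }s.
\]
\end{lem}

\begin{proof}
Choose $\vp>0$ and a normalized embedding $f:X\to c_0(\Gamma)$ of distortion at most $D-2\vp$. For $A\in H_n$ consider the finitely many vectors $f(x_A^s)$ and $f(u+x_A^s)$. Let $\sigma(A)$ be the set of coordinates at which one of them exceeds $D-\vp$ in absolute value. Define $M(A)\supset\sigma(A)$ in the same way, with $\vp$ in place of $D-\vp$. Both sets are finite.

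If $x\in B(z,1)$ and $|f(x)(\gamma)|>D-\vp$, then $|f(z)(\gamma)|>\vp$. So $\sigma$ takes finitely many values on each line. By (H2) it has a constant value $F$ on a large family $\cA_0$. Since the small families form a $\sigma$-ideal, we may assume that $|M(A)|$ is also constant on $\cA_0$. Choose a maximal set $R\supset F$ for which $\{A\in\cA_0:R\subset M(A)\}$ is large. Inside this family choose a large family $\cA$ on which each of the functions
\[
A\mapsto f(x_A^s)(\gamma),\qquad\gamma\in R,
\]
varies by at most $\vp$. By maximality, $\{B\in\cA:\gamma\in M(B)\}$ is small for every $\gamma\notin R$. So (H3) gives $A,B\in\cA$, far apart, with $M(A)\cap M(B)=R$.

For $\gamma\in R$ we have
\[
|f(u+x_A^s)(\gamma)-f(x_B^s)(\gamma)|\le\|f(u+x_A^s)-f(x_A^s)\|+\vp\le D.
\]
For $\gamma\notin R$, both numbers on the left have absolute value at most $D-\vp$, and one of them has absolute value at most $\vp$. Hence $\|f(u+x_A^s)-f(x_B^s)\|\le D$, and the lemma follows.
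\end{proof}

\begin{proof}[Proof of the lower bounds]
(a) Choose $\delta<1$ with $\delta D>c(X)$, a unit vector $u$, and a $\delta$-separated family $(e_\gamma)_{\gamma<\omega_n}$ of unit vectors. For $A=\{\alpha_1<\dots<\alpha_{n+1}\}\in H_n$ and $s\in\{-1,1\}^{n+1}$ put $x_A^s=\sum s_ie_{\alpha_i}$. On the line determined by $F$, each of these vectors is within distance $1$ of a signed sum of $(e_\gamma)_{\gamma\in F}$. Lemma \ref{L:low} gives disjoint sets $A$ and $B=\{\beta_1<\dots<\beta_{n+1}\}$ with
\[
\Big\|u+\sum_{i=1}^{n+1}s_i(e_{\alpha_i}-e_{\beta_i})\Big\|\le\delta D\quad\text{for all }s.
\]
The vectors $u/\delta$ and $(e_{\alpha_i}-e_{\beta_i})/\delta$ are as required.

(b) Let $K$ be the set of all pairs $(L,M)$ of subsets of $\omega_n$, each of size at most $n+1$, which are far apart with respect to $H_n$. Identifying sets with their indicators, $K$ is a closed subset of $\{0,1\}^{\omega_n}\times\{0,1\}^{\omega_n}$ whose points have finite supports. So $K$ is an Eberlein compact of weight $\aleph_n$, and $X=\R\oplus_1C(K)$ is WCG of density $\aleph_n$. For $A\in H_n$ and $|F|=n$ define continuous functions on $K$ by
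\begin{align*}
g_A(L,M)&=(2|A\cap L|-1)_+-(2|A\cap M|-1)_+,\\
h_F(L,M)&=2|F\cap L|-2|F\cap M|.
\end{align*}
If $F\subset A$, then $\|g_A-h_F\|\le1$. Indeed, $A$ misses one of $L$ and $M$, say $M$. If it also misses $L$, both functions vanish at $(L,M)$. If $|A\cap L|=k\ge1$, then $g_A(L,M)=2k-1$, while $h_F(L,M)$ is $2k$ or $2k-2$.

So Lemma \ref{L:low} applies to $x_A=(0,g_A)$ and $u=(1,0)$. If $A,B\in H_n$ are far apart, then $(A,B)\in K$, and at this point $g_A=2n+1$ and $g_B=-(2n+1)$. Therefore $\|u+x_A-x_B\|\ge4n+3$, and $c(X)\ge4n+3$.

(c) The space $\ell_p(\omega_n)$ is isometric to $\R\oplus_p\ell_p(\omega_n)$. Apply Lemma \ref{L:low} to $x_A=(0,1_A)$ and $u=(1,0)$. For disjoint $A$ and $B$ we have $\|u+x_A-x_B\|=(2n+3)^{1/p}$.
\end{proof}

\section{Final comments and open problems}\label{S:6}

Every space of density $\aleph_1$ has property (iii), being the union of a chain of separable subspaces. Since $C[0,\omega_1]$ does not embed \cite{PHK}, the implication (iii)$\implies$(i) needs some hypothesis. We show that neither nontrivial cotype nor weak Lindel\"of determinacy is enough. The obstruction is that of \cite{PHK}, in the following form.

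A \emph{box} is the family of all sets $\{\alpha_1,\dots,\alpha_k\}$ with $\delta_{i-1}\le\alpha_i<\delta_i$, where $0=\delta_0<\dots<\delta_k<\omega_1$ are fixed.

\begin{lem}\label{L:box}
If a map $\sigma$ on the $k$-element subsets of $\omega_1$ takes finitely many values on each box, then $\sigma(A)=\sigma(B)$ for some $A,B$ with $\max A<\min B$.
\end{lem}

\begin{proof}
An increasing $\omega_1$-sequence of finite sets stabilizes, so the hypothesis also holds with $\delta_k=\omega_1$. Fix an ultrafilter containing the co-countable subsets of $\omega_1$. For $|F|=k-1$, the map $\alpha\mapsto\sigma(F\cup\{\alpha\})$ has a constant value $\sigma'(F)$ on a set in the ultrafilter, and $\sigma'$ again takes finitely many values on each box. After $k$ such steps we reach a single value. Choosing points one at a time, we find sets on which $\sigma$ takes this value and whose minimum is arbitrarily large.
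\end{proof}

\begin{prop}\label{P:ex}
There are Banach spaces which satisfy {\rm(iii)} but not {\rm(i)}, and which are
{\rm(a)} of cotype $2$ and density $\aleph_1$, or {\rm(b)} weakly Lindel\"of determined.
\end{prop}

\begin{proof}
(a) We use a long version of the dual of the James space; compare \cite{LPP}. Let $G$ consist of the eventually zero functions $g:\omega_1\to\R$ such that $\sum_i|g(\alpha_{i+1})-g(\alpha_i)|^2\le1$ for all finite increasing sequences $(\alpha_i)$. Let $X$ be the completion of $c_{00}(\omega_1)$ under $\|x\|=\sup_{g\in G}|\sum x(\alpha)g(\alpha)|$. Its density is $\aleph_1$. Any $m$ of the unit vectors span a space isometric to the span of the first $m$ coordinate functionals of the James space. The dual of the James space has cotype $2$ \cite{Pi}, hence so has $X$.

For $|A|=k$ put $x_A=k^{-1/2}1_A$. If $A$ and $B$ lie in one box, then $\|x_A-x_B\|\le1$ by the Cauchy--Schwarz inequality. If $\max A<\min B$, the function $g=1_{[0,\max A]}$ shows that $\|x_A-x_B\|\ge\sqrt k$. Were $v$ a $C$-rounding, Lemma \ref{L:box} applied to $A\mapsto v(x_A)$ would give $\sqrt k\le2C$ for all $k$.

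(b) Let $T$ be the tree of closed bounded subsets of $\omega_1$ contained in a fixed stationary, co-stationary set, ordered by end extension. It has no uncountable chains, while forcing with $T$ preserves $\omega_1$ and adds a chain $(t_\alpha)_{\alpha<\omega_1}$ of type $\omega_1$ \cite{BHK}. Let $X$ be the completion of $c_{00}(T)$ under $\|x\|=\sup_t|\sum_{s\le t}x(s)|$.

The unit vectors indexed by an antichain are isometrically equivalent to a $c_0$-basis. So for $\phi\in X^*$ and $\delta>0$, antichains in $\{t:|\phi(e_t)|>\delta\}$ have at most $\|\phi\|/\delta$ elements. By Dilworth's theorem this set is a finite union of chains, and hence countable. Thus every functional is countably supported on a fixed linearly dense set, which means that $X$ is weakly Lindel\"of determined \cite{FGMZ}.

If $S\subset T$ is downward closed, then $\|P_S\|\le1$. The traces of such sets $S_1,\dots,S_k$ on a chain $\{s:s\le t\}$ are nested. Therefore
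\[
\|x-P_{S_1\cap\dots\cap S_k}x\|\le\max_i\|x-P_{S_i}x\|\le2\max_id(x,P_{S_i}X),
\]
and the countable downward closed sets give (iii).

Finally, let $v$ be a $C$-rounding. In the forcing extension, consider the vectors $x_A=\sum_{\alpha\in A}e_{t_\alpha}$, $|A|=k$. Each belongs to the ground model, and those coming from one box lie in a single unit ball of the ground model. If $\max A<\min B$, then $\|x_A-x_B\|=k$. Lemma \ref{L:box}, applied in the extension, gives $k\le2C$ for all $k$, which is absurd.
\end{proof}

We close with three questions that our arguments leave open. For $p>1$, Theorem B gives only the order of growth of $c(\ell_p(\omega_n))$.

\begin{prob}
What is the exact value of $c(\ell_2(\omega_n))$ for $n\ge1$?
\end{prob}

For weakly countably determined spaces of density $\aleph_n$, the proof of Theorem B(b), with $r=4+4\vp$, gives $c(X)\le8n+3$.

\begin{prob}
Does the bound $4n+3$ hold for these spaces?
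\end{prob}

\begin{prob}
If $X$ coarsely embeds into $c_0(\Gamma)$, does it have, for some $C$, a $C$-regular family of finite dimensional subspaces with dense union?
\end{prob}

\end{document}
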